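\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\begin{center}
{\LARGE\bf A short proof of Movasati's theorem on the mixed Hodge structure of affine hypersurfaces}\footnote{Math. classification: 14C30, 32S35}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a polynomial whose leading quasi-homogeneous part has an isolated singularity. H. Movasati showed that certain iterated Gauss-Manin derivatives of monomial forms give bases of the graded pieces of the Hodge and weight filtrations on a localization of the Brieskorn module of $f$. We give a simpler proof, which uses neither the Griffiths-Steenbrink theorem nor the Jacobian ring of the homogenization of $f$. We show that the derivatives span the Hodge filtration, and then discard those which depend on earlier ones. The Leibniz rule forces the remaining set to have the required shape.
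\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

P. Griffiths \cite{gr} described the Hodge filtration of a smooth projective hypersurface by the pole order of rational forms, and identified its graded pieces with pieces of the Jacobian ring. J. Steenbrink \cite{st77} extended this to weighted projective spaces and deduced a basis of the cohomology of a quasi-homogeneous Milnor fiber adapted to its mixed Hodge structure. H. Movasati \cite{mo} then allowed terms of lower degree. The Hodge structure now varies with the fiber, and his basis is built with the Gauss-Manin connection on the global version of Brieskorn's module \cite{bri}. Algorithms for it are given in \cite{mo2}, and \cite{mo3} is a later account of the subject. The purpose of this article is to simplify the proof of his theorem, which we now state.

Let $n\geq 1$ and let $\alpha_1,\ldots,\alpha_{n+1}$ be positive integers without a common factor. We grade $\C[x]=\C[x_1,\ldots,x_{n+1}]$ and the modules $\Omega^j$ of polynomial $j$-forms by $\deg x_i=\deg \dd x_i=\alpha_i$. The word homogeneous always refers to this grading. A polynomial $f$ of degree $d$ is \emph{strongly tame} if the origin is the only critical point of its part $g$ of degree $d$. Fix such an $f$ and a monomial basis $x^\beta$, $\beta\in I$, of $\C[x]/\langle \partial g/\partial x_1,\ldots,\partial g/\partial x_{n+1}\rangle$. Put
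$$
A_\beta=\sum_{i=1}^{n+1}\frac{(\beta_i+1)\alpha_i}{d},\qquad
\eta_\beta=x^\beta\sum_{i=1}^{n+1}(-1)^{i-1}\frac{\alpha_i}{d}\,x_i\,\widehat{\dd x_i},
$$
where $\widehat{\dd x_i}$ is $\dd x=\dd x_1\wedge\cdots\wedge \dd x_{n+1}$ with the $i$-th factor left out.

Let $C$ be the finite set of critical values of $f$. For $c\notin C$ write $L_c=f^{-1}(c)$ and $H_c=H^n(L_c,\C)$. The Brieskorn module is
$$
H'=\Omega^n/(\dd f\wedge\Omega^{n-1}+\dd\Omega^{n-1}),
$$
a $\C[t]$-module on which $t$ acts as $f$. A subscript $S\subset\C$ means that all $t-c$, $c\in S$, are inverted. An element $s\in H'_S$ has a restriction $s(c)\in H_c$ for $c\notin S\cup C$. By definition, $s$ lies in $F^pH'_S$ (resp. $W_mH'_S$) if $s(c)$ lies in the piece $F^pH_c$ (resp. $W_mH_c$) of Deligne's mixed Hodge structure for all but finitely many $c$. The Gauss-Manin connection $\nabla:H'_C\to H'_C$ sends the class of $\psi\in\Omega^n$ to that of the Gelfand-Leray form $\dd\psi/\dd f$. It satisfies
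\begin{equation}\label{gm}
\nabla(ps)=p's+p\nabla s,\qquad
\frac{\partial}{\partial t}\int_{\delta_t}s=\int_{\delta_t}\nabla s
\end{equation}
for $p\in\C[t]_C$ and continuous families of $n$-cycles $\delta_t$ in $L_t$.

\begin{theo}[Movasati \cite{mo}]\label{main}
We have $Gr^W_mH'=0$ for $m\neq n,n+1$. For every $b\in\C\setminus C$ there are integers $d_\beta\geq0$, $\beta\in I$, and a finite set $\tilde C\supset C$ with $b\notin\tilde C$, such that for every integer $k$:
\begin{enumerate}
\item the $\nabla^k\eta_\beta$ with $A_\beta=k$ are a $\C[t]_{\tilde C}$-basis of $Gr_F^{n+1-k}Gr^W_{n+1}H'_{\tilde C}$;
\item the $\nabla^k\eta_\beta$ with $A_\beta+\frac1d\leq k\leq A_\beta+\frac{d_\beta}{d}$ are a $\C[t]_{\tilde C}$-basis of $Gr_F^{n+1-k}Gr^W_{n}H'_{\tilde C}$.
\end{enumerate}
\end{theo}

The only earlier proof known to me is that of \cite{mo}. It constructs, in two steps, a monomial basis of a special shape for the Jacobian ring of the homogenization of $f-b$. It then applies the Griffiths-Steenbrink theorem twice, once for each weight. That theorem rests in turn on Bott's vanishing theorem for differential forms on weighted projective spaces, and on a determination of all relations among rational forms of a given pole order.

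Two observations let us dispense with all of this. First, the sheaves of forms with a logarithmic pole at infinity are sums of sheaves $\OO(e)$, because the $\dd x_i$ split them. This gives generators of the Hodge filtration of $H_c$ for both weights at once. Second, there is no need to find the relations among the generators. We list the generators in order and drop each one which depends on its predecessors. If $\nabla^k\eta_\beta$ is dropped then, by differentiating the relation, so is $\nabla^{k+1}\eta_\beta$. This produces the numbers $d_\beta$.

Several ingredients are borrowed, although we prove them here. The comparison of the Hodge and pole order filtrations is due to Griffiths \cite{gr} and Deligne \cite[II.3]{de70}. Logarithmic versions of Griffiths' theory were developed by Batyrev \cite{ba} for hypersurfaces in tori and by Asakura and S. Saito \cite{as} for open complete intersections. The splitting just mentioned is well known for ordinary projective space. The induction in Lemma \ref{free} is found in \cite{ya} and \cite{mo}, and the residue formulas (\ref{res}) and (\ref{infty}) have counterparts in \cite{mo}. The selection rule is the one which defines the controllability indices of a linear system \cite{lu,bru}. A related choice is made in \cite{mo} inside the Jacobian ring, with multiplication by the homogenizing variable in place of $\nabla$.

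The article is organized as follows. In \S\ref{wps} we state the general facts which we quote and split the sheaves of logarithmic forms. In \S\ref{bries} we express $\nabla^k\eta_\beta$ as a residue. The filtrations of a single fiber are treated in \S\ref{fiber}, and Theorem \ref{main} is proved in \S\ref{basis}. In \S\ref{examples}, which is not needed for the proof, we recover the recipe of \cite{mo} for the $d_\beta$ and give two examples.

\section{Logarithmic forms on weighted projective spaces}\label{wps}

Let $\PP$ be the weighted projective space with coordinates $X_0,X_1,\ldots,X_{n+1}$ of degrees $1,\alpha_1,\ldots,\alpha_{n+1}$. It contains $\C^{n+1}$ by $x_i=X_i/X_0^{\alpha_i}$. Put $|\alpha|=\sum\alpha_i$. Recall that a $V$-manifold is locally the quotient of a smooth chart by a finite group. Forms on it are invariant forms on the charts, and a divisor has $V$-normal crossings if it has normal crossings on the charts. Cohomology has complex coefficients. We use the following standard facts.

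\begin{itemize}
\item[(A)] If $Y$ is a projective $V$-manifold, then $H^m(Y)$ is pure of weight $m$. If $D\subset Y$ has $V$-normal crossings, then $F^pH^m(Y\setminus D)$ is the image of $\mathbb{H}^m(Y,\Omega_Y^{\geq p}(\log D))$. For smooth $Y$ this is Deligne's definition \cite{de71}; for $V$-manifolds see \cite[\S1]{st76}.
\item[(B)] If $D$ is a closed hypersurface of a quasi-projective variety $Y$ and both are $V$-manifolds, then the Gysin sequence
$$
H^m(Y)\to H^m(Y\setminus D)\to H^{m-1}(D)(-1)\to H^{m+1}(Y)
$$
is an exact sequence of mixed Hodge structures. It is Poincar\'e dual to the sequence for compact supports, and in the smooth case the middle map is the residue (see \cite{ps}).
\item[(C)] $H^0(\PP,\OO(e))$ is the space of homogeneous polynomials of degree $e$, and $H^q(\PP,\OO(e))=0$ for $q>0$ and $e\geq-|\alpha|$ \cite[\S1.4]{do}. By GAGA this also holds in the analytic topology.
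\item[(D)] Global algebraic forms compute the cohomology of a smooth affine variety \cite{gro}.
\item[(E)] The Milnor fiber $N=\{g=1\}$ satisfies $\dim H^n(N)=\#I$ \cite{mi}.
\end{itemize}

Until the end of \S\ref{fiber} we fix $c\notin C$. Let $h=X_0^d(f-c)$ be the homogenization of $f-c$, and put
$$
E=\{X_0=0\},\qquad Z=\{h=0\},\qquad U=\PP\setminus(E\cup Z)=\C^{n+1}\setminus L_c .
$$

\begin{lemm}\label{split}
The divisors $E$ and $Z$ are smooth and transversal on the charts of $\PP$. For $m\geq0$ the sheaves $\Omega_\PP^j(\log E)(mZ)$ have no higher cohomology. For $j=n+1$ their global sections are the forms $\omega/(f-c)^m$ with $\omega\in\Omega^{n+1}$ and $\deg\omega\leq md$.
\end{lemm}

\begin{proof}
The charts are the hyperplanes $V_i=\{X_i=1\}\subset\C^{n+2}$, with the action of the roots of unity of order dividing $\deg X_i$. Away from $E$ the divisor $Z$ is smooth because $c\notin C$. At a point of $V_i$ with $X_0=h=0$ we have $g=0$. If all $\partial g/\partial X_l$, $l\neq i$, vanished there, then so would $\partial g/\partial X_i$ by Euler's relation, against tameness. So $\dd X_0$ and $\dd h$ are independent on $V_i$ at this point.

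The forms
$$
\theta_l=X_0^{\alpha_l}\dd x_l=\dd X_l-\alpha_lX_l\frac{\dd X_0}{X_0},\qquad 1\leq l\leq n+1,
$$
are a frame of the $1$-forms with a logarithmic pole along $E$ on every $V_i$. Indeed, $\theta_l=\dd x_l$ on $V_0$, while $\theta_i=-\alpha_i\dd X_0/X_0$ on $V_i$ for $i>0$. For $J\subset\{1,\ldots,n+1\}$ let $\theta_J=\bigwedge_{l\in J}\theta_l$ and $\alpha_J=\sum_{l\in J}\alpha_l$. A form $\sum_J a_J\theta_J/h^m$ on $V_i$ with polynomial coefficients is invariant exactly when each $a_J$ extends to an element of $\C[X,X_i^{-1}]$ of degree $md-\alpha_J$. This extension is unique, so
$$
\Omega_\PP^j(\log E)(mZ)=\bigoplus_{\#J=j}\OO(md-\alpha_J)\,\frac{\theta_J}{h^m}.
$$
Now apply (C).
\end{proof}

\section{The Brieskorn module and the residue map}\label{bries}

By the choice of $I$, a homogeneous $\omega\in\Omega^{n+1}$ of degree $m$ can be written
\begin{equation}\label{div}
\omega=\sum_{A_\beta=m/d}a_\beta x^\beta\dd x+\dd g\wedge\xi,\qquad a_\beta\in\C,
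\end{equation}
with $\xi\in\Omega^n$ homogeneous of degree $m-d$. Note that nonzero $n$-forms have positive degree.

\begin{lemm}\label{free}
The $\eta_\beta$ generate $H'$. The module $H'_C$ is free, and restriction identifies $H'_C/(t-c)H'_C$ with $H_c$.
\end{lemm}

\begin{proof}
Let $\iota$ be contraction with $\sum\frac{\alpha_i}{d}x_i\partial/\partial x_i$, and let $\psi\in\Omega^n$ be homogeneous of degree $m>0$. Cartan's formula and (\ref{div}) for $\omega=\dd\psi$ give
$$
\tfrac md\,\psi=\dd\iota\psi+\textstyle\sum a_\beta\eta_\beta+g\xi-\dd g\wedge\iota\xi .
$$
Replacing $g$ by $f$ changes the right side by a form of degree less than $m$. So the $\eta_\beta$ generate, by induction on $m$. A finitely generated $\C[t]_C$-module with a connection is free: its torsion is $\nabla$-stable, so the annihilator of the torsion is a nonzero ideal stable under $\partial/\partial t$, hence the unit ideal. The last assertion is (D).
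\end{proof}

Taking $f=g$ and using (E), we see that \emph{the $\eta_\beta$ are a basis of $H^n(N)$}.

By (B), the residue $\Res:H^{n+1}(U)\to H_c(-1)$ is an isomorphism of mixed Hodge structures. For $k\geq1$ put
$$
e_{\beta,k}=\nabla^k\eta_\beta\in H'_C,\qquad \phi_{\beta,k}=\frac{x^\beta\dd x}{(f-c)^k}.
$$
A tube $\tau$ around a cycle $\delta_c$ is also a tube around $\delta_t$ for $t$ near $c$. Since $\dd\eta_\beta=A_\beta x^\beta\dd x$, we have
$\int_{\delta_t}\nabla\eta_\beta=\frac{A_\beta}{2\pi i}\int_\tau\frac{x^\beta\dd x}{f-t}$.
Differentiating $k-1$ times at $t=c$ and using (\ref{gm}), we get
\begin{equation}\label{res}
e_{\beta,k}(c)=(k-1)!\,A_\beta\Res\phi_{\beta,k}.
\end{equation}

\section{The two filtrations of a regular fiber}\label{fiber}

\begin{prop}\label{hodge}
The space $F^{n+1-k}H_c$ is spanned by the $e_{\beta,j}(c)$ with $A_\beta\leq j\leq k$.
\end{prop}

\begin{proof}
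Since $F^{n+1}H_c=0$ and $F^0H_c=H_c$, we may assume $1\leq k\leq n+1$. Put $p=n+2-k$ and consider the complex of analytic sheaves
$$
K:\quad \Omega_\PP^p(\log E)(Z)\to\Omega_\PP^{p+1}(\log E)(2Z)\to\cdots\to\Omega_\PP^{n+1}(\log E)(kZ).
$$
The inclusion $\Omega_\PP^{\geq p}(\log(E+Z))\subset K$ is a quasi-isomorphism. As taking invariants is exact, it suffices to check this on a chart, at a point of $Z$. Choose coordinates $z,y_1,\ldots,y_n$ with $Z=\{z=0\}$, and with $E=\{y_1=0\}$ if the point is on $E$. For $j\geq p$, the germs of $K^j$ are the convergent series with terms
$$
z^ru\quad(r\geq p-j-1),\qquad z^r\frac{\dd z}{z}\wedge v\quad(r\geq p-j),
$$
where $u,v$ are forms in $y$, logarithmic along $E$. The subcomplex is given by $r\geq0$. For a fixed $r<0$ these terms form a complex which is stable under the contraction $\iota_z$ with $z\,\partial/\partial z$, and $\dd\iota_z+\iota_z\dd=r$ on it. So the quotient complex is exact.

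By Lemma \ref{split}, the hypercohomology of $K$ is computed by its global sections. Hence (A) gives
\begin{equation}\label{pole}
F^{n+1-k}H_c=\Res F^pH^{n+1}(U)=\Big\{\Res\frac{\omega}{(f-c)^k}\ \Big|\ \deg\omega\leq kd\Big\}.
\end{equation}
By (\ref{div}) and induction on the degree, such an $\omega$ equals $\sum_{A_\beta\leq k}a_\beta x^\beta\dd x+\dd f\wedge\xi$ with $\deg\xi\leq(k-1)d$. If $k=1$ then $\xi=0$. If $k>1$ then, modulo exact forms,
\begin{equation}\label{reduce}
\frac{\dd f\wedge\xi}{(f-c)^k}\equiv\frac{1}{k-1}\,\frac{\dd\xi}{(f-c)^{k-1}}.
\end{equation}
We conclude by (\ref{res}) and induction on $k$.
\end{proof}

\begin{prop}\label{weight}
We have $W_{n-1}H_c=0$ and $W_{n+1}H_c=H_c$. The $e_{\beta,k}(c)$ with $k>A_\beta$ lie in $W_nH_c$, and those with $k=A_\beta$ are a basis of $H_c/W_nH_c$.
\end{prop}

\begin{proof}
Let $Y$ be $\PP$ or $E$, and let $m=\dim Y\geq1$. As $Y$ is a finite quotient of an ordinary projective space, its cohomology ring is generated by the class of $Z\cap Y$. So $H^m(Y)\to H^m(Y\setminus Z)$ is zero. By (B) and (A), the space $H^m(Y\setminus Z)$ embeds in $H^{m-1}(Z\cap Y)(-1)$ and is pure of weight $m+1$.

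The smooth variety $M=\{h=1\}\subset\C^{n+2}$ contains $N=\{g=1\}$ as the smooth divisor $X_0=0$. Their quotients by the $d$-th roots of unity are $\PP\setminus Z$ and $E\setminus Z$. The invariant part of the Gysin sequence of $N\subset M$ is therefore
$$
H^{n+1}(\PP\setminus Z)\to H^{n+1}(U)\stackrel{\rho}{\to}H^n(E\setminus Z)(-1),
$$
where $H^n(E\setminus Z)\subset H^n(N)$. The outer terms are pure of weights $n+2$ and $n+3$. Thus $H_c$ has only the weights $n$ and $n+1$, and $W_nH_c=\Res(\ker\rho)$.

The pull-back of $\phi_{\beta,k}$ to $M\setminus N$ is
\begin{equation}\label{infty}
X_0^{d(k-A_\beta)}X^\beta\theta_1\wedge\cdots\wedge\theta_{n+1}
=X_0^{d(k-A_\beta)}\Big(X^\beta\dd X-d\cdot\frac{\dd X_0}{X_0}\wedge\eta_\beta(X)\Big),
\end{equation}
where $\dd X=\dd X_1\wedge\cdots\wedge\dd X_{n+1}$. So $\rho(\phi_{\beta,k})$ is $0$ if $k>A_\beta$, and $-d\cdot\eta_\beta$ if $k=A_\beta$. Recall that the $\eta_\beta$ are independent in $H^n(N)$. By (\ref{res}), the $e_{\beta,k}(c)$ with $k>A_\beta$ lie in $W_nH_c$, and those with $k=A_\beta$ are independent modulo $W_nH_c$. The latter span the quotient by Proposition \ref{hodge}.
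\end{proof}

\section{The choice of a basis of $H'_{\tilde C}$}\label{basis}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Proposition \ref{weight}.

Fix any total order on $I$. Order the pairs $(\beta,k)\in I\times\Z$ with $k\geq A_\beta$ first by $k$ and then by $\beta$. Let $B$ be the set of those pairs for which $e_{\beta,k}(b)$ is not a linear combination of its predecessors. We identify a pair with the element $e_{\beta,k}$, and write
$$
B_k=\{(\beta,j)\in B\mid j\leq k\},\qquad B^+=\{(\beta,j)\in B\mid j>A_\beta\}.
$$
By Proposition \ref{hodge}, $B_k$ gives a basis of $F^{n+1-k}H_b$ and $B$ gives a basis of $H_b$. By Proposition \ref{weight}, $B$ contains all pairs with $k=A_\beta$. Let $\tilde C$ consist of $C$ and the zeros of the determinant of $B$ with respect to a basis of $H'_C$. By Lemma \ref{free}, this set is finite and does not contain $b$. Moreover, $B$ is a basis of $H'_{\tilde C}$ and gives a basis of $H_c$ for each $c\notin\tilde C$.

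\medskip
\emph{Step 1: $B$ is adapted to both filtrations.} Let $c\notin\tilde C$. By Proposition \ref{weight}, $B^+$ gives a basis of $W_nH_c$. Put $r_k(c)=\dim F^{n+1-k}H_c$. Since $B_k$ gives independent elements of $F^{n+1-k}H_c$, we have $r_k(c)\geq r_k(b)$ for all $k$.

On the other hand, $r_k(c)+r_{n+1-k}(c)$ does not depend on $c$. Indeed, by the two propositions, the image of $F^{n+1-k}H_c$ in $H_c/W_nH_c$ has a basis indexed by the pairs $(\beta,j)$ with $j=A_\beta\leq k$. And since $W_nH_c$ is pure of weight $n$,
$$
\dim(F^{n+1-k}H_c\cap W_nH_c)+\dim(F^{k}H_c\cap W_nH_c)=\dim W_nH_c=\#B^+.
$$
Hence $r_k(c)=r_k(b)$, and $B_k$ gives a basis of $F^{n+1-k}H_c$.

Now expand an element of $H'_{\tilde C}$ in the basis $B$. A coefficient which vanishes at all but finitely many $c$ is zero. Therefore
\begin{equation}\label{adapt}
B_k\text{ is a basis of }F^{n+1-k}H'_{\tilde C},\qquad B^+\text{ is a basis of }W_nH'_{\tilde C},
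\end{equation}
while $W_{n-1}H'_{\tilde C}=0$ and $W_{n+1}H'_{\tilde C}=H'_{\tilde C}$. So, for a fixed $k$, the pairs $(\beta,k)$ with $A_\beta=k$ give a basis of $Gr_F^{n+1-k}Gr^W_{n+1}H'_{\tilde C}$, and the pairs $(\beta,k)\in B^+$ give a basis of $Gr_F^{n+1-k}Gr^W_nH'_{\tilde C}$.

\medskip
\emph{Step 2: $B$ has no gaps.} Suppose that $k\geq A_\beta$ and $(\beta,k)\notin B$. By Proposition \ref{hodge} and (\ref{adapt}),
$$
e_{\beta,k}=\sum_{(\gamma,j)\in B_k}p_{\gamma,j}\,e_{\gamma,j},\qquad p_{\gamma,j}\in\C[t]_{\tilde C}.
$$
By the definition of $B$, we have $p_{\gamma,j}(b)=0$ unless $(\gamma,j)$ precedes $(\beta,k)$. Apply $\nabla$ and evaluate at $b$:
$$
e_{\beta,k+1}(b)=\sum p'_{\gamma,j}(b)\,e_{\gamma,j}(b)+\sum p_{\gamma,j}(b)\,e_{\gamma,j+1}(b).
$$
Every pair with a nonzero coefficient on the right precedes $(\beta,k+1)$. Hence $(\beta,k+1)\notin B$.

Put $d_\beta=d(k_\beta-A_\beta)$, where $k_\beta$ is the largest integer with $(\beta,k_\beta)\in B$, and put $d_\beta=0$ if there is no such integer. Since $dA_\beta\in\Z$, the $d_\beta$ are non-negative integers. By Step 2, $B^+$ consists exactly of the pairs with $A_\beta+\frac1d\leq k\leq A_\beta+\frac{d_\beta}{d}$. Together with Step 1 this proves the theorem.
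\end{proof}

\section{Complements and examples}\label{examples}

\begin{rem}\label{rank}
For large $|\lambda|$, the substitution $x_i\mapsto\lambda^{\alpha_i}x_i$ identifies $L_{\lambda^d}$ with a small deformation of $N$, and multiplies each $\eta_\beta$ by a nonzero constant. Cycles in $N$ deform along, and their periods vary continuously. So the $\eta_\beta$ are independent in $H_c$ for all large $|c|$. With Lemma \ref{free} this gives the known fact that they are a basis of $H'$. In particular $W_{n-1}H'=0$ and $\dim H_c=\#I$ for all $c\notin C$. The proof of Lemma \ref{free} computes coordinates in this basis, so $B$, the $d_\beta$ and $\tilde C$ are found by Gaussian elimination on the $e_{\beta,k}$ with $k\leq n+1$.
\end{rem}

\begin{rem}
Take $c=b$. In \cite{mo} the $d_\beta$ are chosen so that the monomials $X_0^jX^\beta$, $0\leq j<d_\beta$, are a basis of the Jacobian ring of $h$. Our argument shows that these numbers also work. By (\ref{pole}) and the proof of Proposition \ref{weight}, the map
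$$
Q\mapsto\Res\frac{Q(1,x)\,\dd x}{(f-b)^k}
$$
sends the homogeneous polynomials of degree $kd-|\alpha|-1$ onto $Gr_F^{n+1-k}W_nH_b$. If $Q$ is in the Jacobian ideal, then Euler's relation gives $Q(1,x)\dd x=(f-b)\omega+\dd f\wedge\xi$ with $\omega,\xi$ of degree at most $(k-1)d$. So $Q$ goes to zero, by (\ref{pole}) and (\ref{reduce}).

Hence the $e_{\beta,k}(b)$ with $A_\beta+\frac1d\leq k\leq A_\beta+\frac{d_\beta}{d}$ span these graded pieces. Their total number depends only on the Hilbert series of the Jacobian ring, which is the same for $h$ as for $g+X_0^d$. It is therefore $\#\{\beta\mid A_\beta\notin\Z\}$, which equals $\dim W_nH_b$ by Remark \ref{rank} and Proposition \ref{weight}. So they are bases. After adding the pairs with $k=A_\beta$, we can define $\tilde C$ and apply Step 1 as before.
\end{rem}

\begin{exam}
($f=g$.) Here $\nabla\eta_\beta=A_\beta\eta_\beta/t$, so
$$
e_{\beta,k}=A_\beta(A_\beta-1)\cdots(A_\beta-k+1)\,t^{-k}\eta_\beta .
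$$
For each $\beta$ the rule keeps only $k=\lceil A_\beta\rceil$, and $\tilde C=\{0\}$. We obtain Steenbrink's basis \cite{st77}.
\end{exam}

\begin{exam}
($f=y^2-x^3+3x$.) The weights of $x,y$ are $2,3$, so $d=6$, and $C=\{\pm2\}$. We take the monomials $x^\beta$, $\beta=0,1$, with $A_0=5/6$ and $A_1=7/6$. The classes $u=\dd x/y$ and $v=x\,\dd x/y$ are nonzero constant multiples of $e_{0,1}$ and $e_{1,1}$. They are a basis of $H'_C$, and
$$
6(t^2-4)\nabla u=2v-tu,\qquad 6(t^2-4)\nabla v=tv-2u.
$$
Let $\beta=1$ precede $\beta=0$, so that up to constants the list begins with $u,\nabla v,\nabla u$. For $b\neq0$ the rule keeps $u$ and $\nabla v$, which gives $(d_0,d_1)=(1,5)$ and $\tilde C=\{0,\pm2\}$. For $b=0$ it keeps $u$ and $\nabla u$, which gives $(d_0,d_1)=(7,0)$ and $\tilde C=C$.
\end{exam}

\end{document}
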